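\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{\overline{Mov}}
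\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}

\title{Blowups, Gale duality, and flips beyond the canonical wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blowup of $\PP^n$ at $k=n+4$ very general points. Araujo, Castravet, Kaur and Martinelli found the Mori chamber decomposition of the part $K\le 0$ of the movable cone of $X$. For every $n\ge 6$ we continue this decomposition into the half-space $K>0$, over a cone given by an ampleness condition on the Gale dual surface. For the divisors $dH-m\sum E_i$, the range grows from $d/(d-m)\le k/3$ to $d/(d-m)<(2k-\sqrt k)/5$. The new models are smooth. They are built from symplectic monads on the Gale dual surface.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
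\tableofcontents

\section{Introduction}

The blowup of $\PP^n$ at $k$ very general points is a Mori dream space when $k\le n+3$. For $n\ge5$ it stops being one at $k=n+4$ \cite{Mu01,CT}. Part of its movable cone is still covered by nef cones of small modifications, and it is natural to ask how far this decomposition reaches. For $k=n+4$ it is known on one side of a hyperplane defined by the canonical class. In this paper we continue it on the other side.

\begin{notn}\label{notation}
Let $k=n+4$. Let $X$ be the blowup of $\PP^n$ at points $P_1,\dots,P_k$ in general linear position, and let $S$ be the blowup of $\PP^2$ at the Gale dual points $Q_1,\dots,Q_k$. The usual bases of their Picard groups are $H,E_i$ and $h,e_i$. We write $K=K_S$, $e=\sum e_i$ and $e_I=\sum_{i\in I}e_i$. For $L=xh-\sum a_ie_i\in\N^1(S)$ we set
\[
a_I=\sum_{i\in I}a_i,\qquad \kappa=\kappa(L)=\tfrac12K\cdot L,\qquad d=x+\kappa,\qquad D_L=dH-\sum(d-a_i)E_i .
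\]
Thus $\sum a_i=3x+2\kappa$ and $\kappa=3d-\sum a_i$. The isomorphism $\rho\colon\N^1(S)\to\N^1(X)$, $\rho(L)=2D_L$, is the determinant map of \cite[Section 5]{ACKM}. It sends $K$ to $K_X$ and commutes with the Weyl group $\cW$ generated by the standard Cremona transformations. The half-space $(K\le0)$ of $\N^1(X)$, defined by the Coble pairing, is the image of $(\kappa\le0)$.
\end{notn}

The points are \emph{Cremona-general} if they stay in general linear position under every sequence of standard Cremona transformations centered at them. Very general points have this property.

Brambilla, Dumitrescu, Postinghel and Santana S\'anchez asked for a chamber decomposition in the half-space $(K\le0)$ \cite[Question 7.9]{BDPS}. The case of eight points in $\PP^3$ is treated in \cite{SX}. Building on \cite{Mu05,CCF}, Araujo, Castravet, Kaur and Martinelli answered the question for $n+4$ Cremona-general points in every dimension \cite[Theorem 1.7]{ACKM}. They determined $\Eff(X)^{K\le0}$ and decomposed $\Mov(X)^{K\le0}$ into nef cones of smooth small modifications, all of which are moduli spaces of rank $2$ bundles on $S$.

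For $n\le5$ there is nothing in the half-space $(K>0)$. For $n\ge6$ the method stops at $K^\perp$, because stable bundles may be obstructed once $K\cdot L>0$. Coskun and Huizenga showed that moduli spaces of bundles on such surfaces can even be disconnected \cite{CH}.

To state our result, define for each $h'\in\cW\cdot h$ the convex cone
\[
\Omega_{h'}=\big\{L\in\N^1(S)\ \big|\ \kappa(L)\ge0\ \text{ and }\ L-\kappa(L)\,h'\text{ is ample}\big\},
\]
and let $\Omega$ be the union of these cones.

\begin{theorem}\label{thm:main}
Let $X$ be the blowup of $\PP^n$ at $n+4$ Cremona-general points.
\begin{enumerate}
\item There are countably many smooth projective small modifications $g_i\colon X\dashrightarrow Y_i$ with
\[
\rho(\Omega)\ \subseteq\ \bigcup_i g_i^*\Nef(Y_i).
\]
The resulting decomposition of $\Omega$ is locally finite. Its walls lie on hyperplanes $(K-2C)^\perp$ with $C\in\Pic(S)$ and $\chi(C)\ge0$.
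\item Every rational class in $\rho(\Omega)$ is big and is semiample on some $Y_i$. In particular, its section ring is finitely generated.
\item Let $I\ne\emptyset$, and let $S_I$ be the contraction of the curves $e_i$, $i\in I$. Inside $\Omega_h$, passing from $\kappa<a_I$ to $\kappa>a_I$ through a general point of the wall flips a $\PP^{|I|+1}$-bundle over $S_I$ to a $\PP^{n-|I|-4}$-bundle over $S_I$.
\item If $n\ge6$ and the points are very general, then $\rho(\Omega)$ is a neighborhood, in the half-space $(K\ge0)$, of the whole relative interior of $\Mov(X)\cap K_X^\perp$.
\end{enumerate}
\end{theorem}

So the decomposition of \cite{ACKM} extends across $K_X^\perp$ for all $n\ge6$. In particular $X$ has big divisors of negative degree on the anticanonical curve class of \cite{BDPS}. That class is therefore not moving, a case left open there.

Nagata's conjecture, recently proved in \cite{OAI} (see also \cite{Te}), makes $\Omega$ explicit for equal multiplicities. We use it only for Theorem~\ref{thm:main}(4) and the following corollary.

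\begin{corollary}\label{cor:uniform}
Let $n\ge6$ and let the $k=n+4$ points be very general. If $d>m$ are positive integers with
\[
\frac k3\ \le\ \frac d{d-m}\ <\ \frac{2k-\sqrt k}5,
\]
then $dH-m\sum E_i$ is big and is semiample on a smooth projective small modification of $X$.
\end{corollary}

The half-space $(K\le0)$ ends at $k/3$. No such divisor is effective beyond $(k-2)/2$, as one sees from the rational normal curves through $n+2$ of the points. The constant $2/5$ is optimal for our models: past $2k/5$ a certain fourfold enters the stable base locus (Proposition~\ref{prop:sharp}). We do not determine all of $\Eff(X)$, and we do not know whether all of $\Mov(X)$ has a chamber decomposition.

The proof starts from Mukai's description of the points of $X$ as rank $2$ bundles on $S$ \cite{Mu05}. We enlarge this family to a smooth family of symplectic monads, whose cohomology need not be a bundle. We then vary a quotient of it by a non-reductive group. This step is modeled on \cite{Th,BJK}, although we prove what we need directly. The quotient is next modified so as to agree with the moduli space of stable sheaves outside a closed set $Z$. Determinantal sections give positivity outside $Z$. On $Z$, which consists of unstable bundles and of complexes, we bound degrees on curves by means of a discriminant. Projectivity follows from a criterion of Villalobos-Paz \cite{VP}.

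Section~\ref{sec:bundles} collects facts on bundles on $S$. Section~\ref{sec:monads} constructs the quotients and Section~\ref{sec:glue} the models. Section~\ref{sec:pos} proves ampleness, and Section~\ref{sec:proof} deduces the results above. The ground field is $\CC$.

\section{Gale duality and bundles on blowups of $\PP^2$}\label{sec:bundles}

This section records the numerical consequences of the condition $L\in\Omega_h$ and recalls the bundles parametrized by $X$. Until Section~\ref{sec:proof}, the points need only be in general linear position.

\subsection{Walls and stable bundles}
We consider rank $2$ torsion-free sheaves $E$ on $S$ with $c_1=-K$ and $c_2=2$. Their slope with respect to an ample class $L$ is $-\kappa$. So a subsheaf $\cO(-C)$ destabilizes $E$ when $C\cdot L<\kappa$. Given an exact sequence
\[
0\to\cI_W(-C)\to E\to\cI_{W'}(C-K)\to0
\]
with $W,W'$ finite, computing $c_2$ gives
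\begin{equation}\label{eq:length}
\operatorname{length}W+\operatorname{length}W'=2\chi(C)=2\chi(K-C).
\end{equation}

The \emph{walls} are the hyperplanes $(K-2C)^\perp=\{C\cdot L=\kappa\}$ with $\chi(C)\ge0$. They are locally finite in $\Amp(S)$ and cut it into \emph{chambers}. For $L$ in a chamber, semistable sheaves are slope stable, and their projective moduli space $M_L$ depends only on the chamber \cite[Section 4.C]{HL}. Let $M_L^\circ\subset M_L$ be the open set of locally free $E$ with $H^0(E\otimes K)=0$.

Every $L\in\Omega_h$ is ample. Since nine points lie on a cubic,
\begin{equation}\label{eq:ten}
a_J\ge3x\ \Longrightarrow\ |J|\ge10 .
\end{equation}
In particular $k\ge10$ if $\Omega_h\neq\emptyset$, and we assume this from now on.

\begin{lemma}\label{lem:num}
Let $L\in\Omega_h$ lie in a chamber, and let $C\in\Pic(S)$ satisfy $C\cdot L<\kappa$.
\begin{enumerate}
\item If $C$ is pseudoeffective, then $C=\sum c_ie_i$ with all $c_i\ge0$.
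\item If $C\cdot h\ge1$ and $\chi(C)\ge0$, then $\chi(C)=0$. Moreover, the two spaces $\PP H^1(\pm(K-2C))$ of extensions between $\cO(-C)$ and $\cO(C-K)$ have dimension at most $n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C$ is pseudoeffective and $C\cdot h\ge1$, then $C\cdot L>\kappa\,C\cdot h\ge\kappa$. So in (1) we have $C\cdot h=0$, and $c_i=C\cdot(h-e_i)\ge0$.

In (2), $C$ is not pseudoeffective by (1). Nor are $C-K$ and $2C-K$, which are negative on $L$, or $K-C$ and $K-2C$, which are negative on $h$. It follows that $\chi(C)=0$. Since $C$ and $C-K$ are positive on $h$, it also follows that $C^2\le-1$ and $(K-C)^2\le-1$. These two squares add up to $K^2-4=1-n$. By Riemann--Roch, the two spaces have dimensions $-C^2$ and $-(K-C)^2$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $L\in\Omega_h$ lies in a chamber, then $M_L^\circ$ is smooth of dimension $n$.
\end{lemma}

\begin{proof}
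The expected dimension is $n$, so it suffices to exclude a nonzero map $E\to E\otimes K$. Such a map has zero trace and determinant. Its kernel is a line bundle $\cO(C-K)$, and it sends the quotient $\cI_W(-C)$ into $\cO(C)$. So $2C$ is effective, while $C\cdot L<\kappa$ by stability. By Lemma~\ref{lem:num}(1), $C$ is effective. This contradicts $H^0(E\otimes K)=0$.
\end{proof}

\subsection{The bundles parametrized by $X$}\label{subsec:Et}
Let $R_j$ be the space of ternary forms of degree $j$. We fix vectors representing the $Q_i$ and view $R_1$ as a subspace of $\CC^k$. Gale duality says that $\PP^n=\PP(\CC^k/R_1)$ and that $P_i$ is the image of the $i$-th basis vector.

The maps $t\mapsto ct+g$, with $c\in\CC^*$ and $g\in R_1$, act on $(\PP^1)^k$. The variety $X$ is the orbit space of those $t$ which have at most one infinite coordinate and differ from each $g\in R_1$ in at least two coordinates. Here $E_i=\{t_i=\infty\}$.

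For any $t\in(\PP^1)^k$, let $E_t\subset\cO(h)\oplus\cO(2h)$ be the sheaf of pairs $(g,f)$ whose values along $e_i$ lie in the line of slope $t_i$. It is a bundle with $c_1=-K$ and $c_2=2$. It determines the orbit of $t$, because an isomorphism $E_t\cong E_{t'}$ extends to an automorphism of $\cO(1)\oplus\cO(2)$ on $\PP^2$. Its saturated line subsheaves of positive degree on $h$ are
\begin{equation}\label{eq:linear}
\cO(2h-e+e_I),\ I=\{i\mid t_i=\infty\},\qquad\text{and}\qquad \cO(h-e_I),\ I=\{i\mid t_i\ne g(Q_i)\},\ g\in R_1 .
\end{equation}
Their slopes are less than $-\kappa$ when $a_I<d$ and $a_I>d$, respectively.

A saturated line subsheaf of degree $0$ on $h$ is generically spanned by a coprime pair $(g,f)\in R_1\oplus R_2$. We write $\disc(g,f)$ for the discriminant of $f$ restricted to the line $g=0$. It is quadratic in each of $g$ and $f$, and it vanishes exactly when $f$ is a square modulo $g$.

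\section{Symplectic monads and their quotients}\label{sec:monads}

We now embed the family $\{E_t\}$ in a larger smooth family, with complement of codimension $2$. We then describe how its quotients vary.

\subsection{The parameter space}
Let $U=\CC^2$, and give $U\oplus U^*$ its standard symplectic form. The bundle
\[
\cV_0=U\otimes\cO(1)\ \oplus\ U^*\otimes\cO(2)
\]
on $\PP^2$ then has a symplectic form with values in $\cO(3)$. The automorphisms preserving the form up to a scalar make up a group $G=N\rtimes G_0$ of dimension $14$. Here $G_0=GL(U)\times\CC^*$, and $M\in N=\Sym^2U^*\otimes R_1$ acts by $(v,\psi)\mapsto(v,\psi+Mv)$. Let $\lambda(s)\in G_0$ multiply $U$ by $s$ and fix $U^*$.

A map $\sigma\colon\cO(1)\to\cV_0$ is a pair $(u,\phi)$ with $u\in U$ and $\phi=(\phi_1,\phi_2)\in U^*\otimes R_1$. If $\phi$ has rank $2$, we write $p\in\PP^2$ for its zero and set $\phi^\perp=(\phi_2,-\phi_1)\in U\otimes R_1$.

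\begin{defn}
Let $\cP$ be the variety of tuples $y=(u,\phi,\Lambda_1,\dots,\Lambda_k)$ such that $u\ne0$ or $\phi$ has rank $2$, and each $\Lambda_i\subset U\oplus U^*$ is a Lagrangian plane containing $\sigma(Q_i)$. Put
\[
c_i^+=1-\dim(\Lambda_i\cap U),\qquad c_i^-=\dim(\Lambda_i\cap U^*)-1,\qquad C^\pm(y)=\sum c_i^\pm e_i .
\]
\end{defn}

We have $c_i^+\ge c_i^-$, with equality exactly when $\lambda$ fixes $\Lambda_i$. At most one vector $\sigma(Q_i)$ vanishes, and the Lagrangians through a nonzero vector form a $\PP^1$. Hence $\cP$ is smooth and irreducible of dimension $k+8$, and $\{u=0\}$ has codimension $2$.

On $S$, let $\cV\subset\cV_0$ be the sheaf of sections with values in $\Lambda_i$ along $e_i$. It is a bundle with a nondegenerate symplectic form valued in $\cO(-K)$. We obtain a complex, which we call the \emph{monad} of $y$:
\[
\cO(h)\xrightarrow{\ \sigma\ }\cV\xrightarrow{\ \langle\sigma,\cdot\rangle\ }\cO(-K-h).
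\]
Let $E_y=\sigma^\perp/\sigma$ be its middle cohomology. We call $y$ \emph{regular} if $\sigma$ vanishes nowhere on $S$. Then $E_y$ is a bundle with $c_1=-K$ and $c_2=2$.

For any $y$, if two maps $\cO(-C)\to E_y$ and $\cO(-C')\to E_y$ are generically independent, their pairing shows that $C+C'-K$ is effective. So for $L$ ample,
\begin{equation}\label{eq:pair}
C\cdot L+C'\cdot L\ge2\kappa,\qquad\text{with equality only if }C+C'=K .
\end{equation}

\emph{The locus $u\ne0$.} Using $G$ we may assume $u=(1,0)$ and $\phi=0$. The lines $\Lambda_i/\sigma(Q_i)$ then give a point $t\in(\PP^1)^k$, the point $y$ is regular, and $E_y=E_t$. The stabilizer of $(u,0)$ acts through the maps $t\mapsto ct+g$, with connected kernel of dimension $2$.

\emph{The locus $u=0$.} The stabilizer of $\phi$ is $N\rtimes\lambda(\CC^*)$. The map $M\mapsto q_M=M(\phi^\perp,\phi^\perp)$ sends $N$ onto the $7$-dimensional space of cubics singular at $p$. Its kernel $N_\phi=\phi\cdot U^*$ fixes every Lagrangian through $\sigma(Q_i)$.

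Away from $p$, the section $(\phi^\perp,0)$ and the summand $U^*$ identify $\sigma^\perp/\sigma$ on $\PP^2$ with $\cO\oplus\cO(3)$. For $Q_i\ne p$, the plane $\Lambda_i$ thus has a slope $t_i'\in\PP^1$. We have $t'_i=\infty$ exactly when $c_i^-=1$, and $t_i'=0$ exactly when $c_i^+=0$. An element $M\in N$ adds $q_M(Q_i)$ to $t_i'$.

If $p=Q_i$, then $\sigma$ vanishes on all of $e_i$, at one point of $e_i$, or nowhere, according as $c_i^-=1$, $0$ or $-1$. So $y$ is regular exactly when $C^-$ is not effective. Away from the zeros of $\sigma$, the summand $U^*$ gives an exact sequence
\begin{equation}\label{eq:minus}
0\to\cO(C^--K)\to E_y\to\cO(-C^-)\to0 .
\end{equation}

\begin{lemma}\label{lem:subs}
If $\phi$ has rank $2$, then $(\phi^\perp,0)$ defines a generically nonzero map $\cO(-C^+)\to E_y$. Conversely, let $y$ be regular and let $\cO(-C)\subset E_y$ be saturated, with $C\cdot h=0$.
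\begin{enumerate}
\item If $u\ne0$ and $\disc(g,f)\ne0$, then $C=e_I$ for some $I$.
\item If $u\neq0$ and $\disc(g,f)=0$, or if $C$ is not effective, then $C=C^+(y')$ for some $y'\in Gy$ whose $\phi$ has rank $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c_i^+=0$, then $\phi^\perp(Q_i)$ is zero or spans $\Lambda_i\cap U$. If $c_i^+=-1$, then $\Lambda_i=U$ and $\phi(Q_i)=0$. This gives the first assertion. Now write $C=\sum b_ie_i$.

Suppose $u\ne0$. If $(g,f)$ does not vanish at $Q_i$, then $b_i=0$ if its slope there is $t_i$, and $b_i=1$ otherwise. If it vanishes at $Q_i$, then $b_i=0$, unless $t_i$ is finite and $f-t_ig$ is singular at $Q_i$. In that case $b_i=-1$ and $\disc(g,f)=0$. This proves (1).

If the discriminant vanishes, translate $t$ so that $f=m^2$, and apply $M=\left(\begin{smallmatrix}g&m\\m&0\end{smallmatrix}\right)$. The new point has $\phi=(g,m)$, and $(\phi^\perp,0)$ spans our subsheaf modulo $\sigma$. The values of $b_i$ just listed are its $c_i^+$.

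Suppose $u=0$. Then $p=Q_o$ for an index $o$ with $c_o^-=-1$, and using $N$ we may assume $\Lambda_o=U$. Then $E_y$ is the subsheaf of $\cO(e_o)\oplus\cO(3h-2e_o)$ defined by the slopes $t'_i$, $i\ne o$. Our subsheaf is spanned by $(1,q)$ with $q\in R_3$. For $i\ne o$ we have $b_i=0$ if $q(Q_i)=t_i'$ and $b_i=1$ otherwise, while
\begin{equation}\label{eq:bo}
b_o=\max\{-1,\ 2-\mult_{Q_o}q\}.
\end{equation}
If $b_o=-1$, then $q=q_M$ with $M(Q_o)=0$, and we obtain $y'$ by applying $-M$.
\end{proof}

\subsection{Variation of the quotient}

\begin{defn}
A point $y\in\cP$ is \emph{$L$-admissible} if the following hold.
\begin{itemize}
\item[$(0)$] If $u\ne0$, then $\sum_{t_i=\infty}a_i<d<\sum_{t_i\ne g(Q_i)}a_i$ for all $g\in R_1$.
\item[$(+)$] $C^+(y')\cdot L>\kappa$ for every $y'\in Gy$ whose $\phi$ has rank $2$.
\item[$(-)$] If $u=0$, then $C^-(y)\cdot L<\kappa$.
\end{itemize}
We write $\cP_L$ for the set of such points.
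\end{defn}

These are the slope inequalities for the subsheaves in \eqref{eq:linear}, Lemma~\ref{lem:subs} and \eqref{eq:minus}. No inequality is imposed on the subsheaves with $\disc(g,f)\ne0$. This is the essential difference from stability.

\begin{proposition}\label{prop:quotient}
Let $L\in\Omega_h$ lie in a chamber. Then $\cP_L$ is open, and $Y'_L=\cP_L/G$ is a smooth proper algebraic space, isomorphic to $X$ in codimension $1$. The quotient map is smooth.
\end{proposition}

\begin{proof}
\emph{Step 1: stabilizers.} We claim that a point admissible for some ample class has connected stabilizer of dimension $2$.

Let $u\ne0$. If $t$ is fixed by a nontrivial map $t\mapsto ct+g$, then its finite coordinates agree with those of a linear form. This violates $(0)$.

Let $u=0$. An element of $N\rtimes\lambda(\CC^*)$ outside $N$ is conjugate to some $\lambda(s)\ne1$. Its fixed points have $C^+=C^-$ after translation, so they are not admissible. If $M\in N$ fixes $y$, then $q_M$ vanishes at $Q_i$ when $c_i^-=0$, and has multiplicity $3$ there when $c_i^-=-1$. So $q_M\in H^0(2C^--K)$, which is zero as soon as $C^-\cdot L\le\kappa$. Thus the stabilizer is $N_\phi$.

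Consequently, when the admissible set is open, its stabilizer group scheme is smooth \cite[VI$_{\rm B}$, 4.4]{SGA}. The quotient stack is then a gerbe over a smooth algebraic space of dimension $n$ \cite[Tag 06QJ]{St}.

\emph{Step 2: a path from $X$.} The class $\frac k2h-e$ is a positive combination of the nef classes $2h-e_J$ with $|J|=4$. Hence $(k-3)h-e$ is ample. It has $d=\frac32$ and $\kappa=\frac92-k$. Let $L_1$ be a general class near it. For $L_1$, condition $(+)$ always holds and $(-)$ fails whenever $u=0$. So $\cP_{L_1}/G=X$ by Subsection~\ref{subsec:Et}.

The segment from $L_1$ to $L$ consists of ample classes. Admissibility changes only at the hyperplanes below, which are crossed one at a time. We will show that each crossing replaces a projective bundle $\PP_+$ by a projective bundle $\PP_-$ over the same base, or conversely.
\[
\begin{array}{l|c|c|c}
\text{hyperplane}&\text{base}&\text{fiber of }\PP_+&\text{fiber of }\PP_-\\ \hline
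d=a_I&\text{point}&\PP^{|I|-1}&\PP^{n-|I|}\\
\kappa=C\cdot L,\ C=e_I&S_I&\PP^{|I|+1}&\PP^{n-|I|-4}\\
\kappa=C\cdot L,\ C=e_I-e_o,\ o\notin I&\text{point}&\PP^{|I|+1}&\PP^{n-|I|-2}
\end{array}
\]
Both centers have codimension at least $2$ unless $|I|\le1$ or $|I^c|\le4$ in the first row, $|I^c|\le8$ in the second, or $|I^c|\le6$ in the third. These hyperplanes are not crossed. Indeed, at $L$ we have $d>0$, and in the excluded ranges the quantities
\[
d-a_i=\kappa+L\cdot(h-e_i),\qquad a_I-d=\kappa+L\cdot(2h-e_{I^c}),\qquad C\cdot L-\kappa=\kappa+L\cdot(C-K)
\]
are positive, because the classes in parentheses are effective. The left-hand sides are visibly positive at $L_1$ too.

\emph{Step 3: the points that change.} Let $L_0$ be a crossing point with $\kappa=C\cdot L_0$. Let $L_-$ and $L_+$ be nearby classes with $\kappa<C\cdot L_-$ and $\kappa>C\cdot L_+$. Consider
\[
F=\{u=0,\ C^+=C^-=C\},\qquad A^+=\{\operatorname{rk}\phi=2,\ C^+=C\},\qquad A^-=\{u=0,\ C^-=C\}.
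\]
The set $F$ is a component of the fixed locus of $\lambda$. The sets $A^+$ and $A^-$ consist of the points whose limits lie in $F$ as $s\to0$ and $s\to\infty$, respectively. The group $G_0/\lambda$ acts freely on $F$. When $c_i^\pm=0$, the plane $\Lambda_i$ amounts to a line in $U^*$ containing $\phi(Q_i)$. So $F/G_0$ is the base listed in the table.

The tangent weights along $F$ are $0$ and $\pm1$, so $A^\pm\to F$ are vector bundles \cite{BB}. The group $N$ has weight $-1$ and hence acts on $A^-$ by translations. By Step 1, $NF\subset A^-$ is a subbundle of rank $7$. Set
\[
\PP_+=(A^+\setminus F)/G_0,\qquad \PP_-=(A^-\setminus NF)/G .
\]
The positive weights come from $u$ and from the indices in $I$. Each index with $c_i^\pm=0$ gives one negative weight, and $o$ gives three. This yields the fibers in the table.

A point of $A^-\setminus NF$ is $L_+$-admissible, since all its translates have $C^+\ge C$ and $C^+\ne C$.

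Now let $y\in A^+\setminus F$. At $L_0$ it satisfies $(0)$ by \eqref{eq:pair}. It satisfies $(-)$ because, if $u=0$, then $C^-\le C$ and $C^-\ne C$. We claim that every $y'\in Gy$ of rank $2$ with $C^+(y')\cdot L_0\le\kappa$ lies in $G_0y$. By \eqref{eq:pair}, the subsheaves attached to $y$ and $y'$ agree generically.
\begin{itemize}
\item If $u=0$, we may assume $y'=My$. The pairing of the two subsheaves is $\pm q_M$, so $M\in N_\phi$ and $y'=y$.
\item If $u\ne0$, the subsheaf $(g,m^2)$ determines the flag $p\in\{g=0\}$, where $g=\phi(u)$. The group $G_0$ is transitive on the pairs $(u,\phi)$ with a given flag, so we may assume that $y$ and $y'$ have the same $\sigma$. They then differ by a map $t\mapsto ct+g'$ which fixes the function $m^2/g$. This map is the identity.
\end{itemize}
So $y$ is $L_-$-admissible, and $\PP_+$ injects into $\cP_{L_-}/G$. Since only the inequalities involving $C$ change sign,
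\[
\cP_{L_-}\setminus\cP_{L_+}=G(A^+\setminus F),\qquad \cP_{L_+}\setminus\cP_{L_-}=A^-\setminus NF .
\]

\emph{Step 4: the flip.} Assume that $\cP_{L_-}$ is open and that $Y_-=\cP_{L_-}/G$ is proper. A point of $F$ has stabilizer $N_\phi\rtimes\lambda(\CC^*)$. A $\lambda$-invariant slice transversal to its orbit therefore has dimension $n+1$. By Luna's theorem we may identify the slice analytically with an invariant neighborhood of $0$ in a representation $V_0\oplus V_+\oplus V_-$ with weights $0,1,-1$.

Near a point $(v_0,v_+,0)$ with $v_+\ne0$, the quotient of the slice by $\lambda$ maps to $Y_-$ by a submersion of $n$-folds, hence by a local isomorphism. So $\PP_+\to Y_-$ is an injective immersion of a compact manifold. It is thus a closed embedding, given in these charts by $v_-=0$.

A point close to $(v_0,0,v_-)$, $v_-\neq 0$, with nonzero $V_+$-component can be moved by $\lambda$ close to the unit sphere of $V_+$. So it lies over $Y_-\setminus\PP_+$. This shows that the constructible set $\cP_{L_+}$ is open. Its quotient $Y_+$ has similar charts along $\PP_-$.

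The quotients of $\{v_+\ne0\}$ and $\{v_-\ne0\}$ by $\lambda$ have the same blowup along $\{v_-=0\}$ and $\{v_+=0\}$. So the identification $Y_+\setminus\PP_-=Y_-\setminus\PP_+$ extends to a local isomorphism
\[
\Bl_{\PP_-}Y_+\longrightarrow\Bl_{\PP_+}Y_- .
\]
It is bijective on the exceptional divisors, which are compact, connected and simply connected. Hence it is an isomorphism, and $Y_+$ is proper.

For a hyperplane $d=a_I$, the same argument runs inside $(\PP^1)^k$, with $N=R_1$ and $\lambda(s)t=s^{-1}t$. Here $F$ is the point with $t_i=\infty$ for $i\in I$ and $t_i=0$ otherwise. The set $A^+$ is defined by $\{i\mid t_i\ne0\}=I$, and $A^-$ by $\{i\mid t_i=\infty\}=I$. The remaining admissibility conditions, and the injectivity of $\PP_+$, follow from \eqref{eq:pair}.

Finally, every hyperplane that is crossed is crossed from $L_-$ to $L_+$, since at $L_1$ we have $\kappa<C\cdot L_1$, and $d<a_I$ for $|I|\ge2$. The proposition follows by induction along the segment.
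\end{proof}

\section{Gluing with the moduli space of stable sheaves}\label{sec:glue}

Admissibility ignores subsheaves of negative degree on $h$. In this section we account for them by comparing $Y'=Y'_L$ with $M_L$. Throughout, $L\in\Omega_h$ lies in a chamber.

Let $y\in Y'$ be regular with $E_y$ unstable, and let $\cO(-C)$ be its maximal destabilizing subsheaf. Only finitely many classes $C$ occur, because the family is bounded. Conditions $(0)$ and $(-)$ give $C\cdot h\ge0$. If $C\cdot h=0$, then $C$ is effective by $(+)$ and Lemma~\ref{lem:subs}; if moreover $u\ne0$, then $\disc(g,f)\ne0$. We write
\[
Y'=Y^\circ\sqcup Z\sqcup Z' .
\]
Here $Y^\circ$ consists of the regular points with $E_y$ stable, and $Z'$ of the regular unstable points with $C\cdot h\ge1$. The set $Z$ consists of the regular unstable points with $C\cdot h=0$, together with all non-regular points.

\begin{lemma}\label{lem:closed}
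The sets $Z$ and $Z'$ are closed and have codimension at least $2$.
\end{lemma}

\begin{proof}
For the codimension we may restrict to $u\ne0$, where $E_y$ determines $y$. For $Z'$ we apply \eqref{eq:length} and Lemma~\ref{lem:num}(2). On $Z$ we have $C=e_I$ with $a_I<\kappa$, so $|I|\le k-10$ by \eqref{eq:ten}. The function $f/g$ depends on $4$ parameters modulo scalars and $R_1$. It determines $t_i$ for $i\notin I$, unless $f$ and $g$ both vanish at $Q_i$, which imposes two conditions. So the dimension is at most $4+|I|\le n-2$.

The set $Z$ is closed by semicontinuity. To see that $Z'$ is closed, take an arc in $\cP_L$ whose general point lies over $Z'$, with class $C$, and whose special point is $y$. By Lemma~\ref{lem:num}(1), $C$ is not effective. If $y$ is regular, then $\cO(-C)$ maps nontrivially to the maximal destabilizing subsheaf $\cO(-C_0)$ of $E_y$. So $C_0$ is not effective, and $y\in Z'$.

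Suppose $y$ is not regular, so that $C^-\ge0$. Take the reflexive hull of the family of sheaves $\sigma^\perp/\sigma$ over the arc, and let $E$ be the double dual of its special fiber. There is a nonzero map $\cO(-C)\to E$. We claim that $E$ has a saturated subsheaf $\cO(C_0-K)$ with $0\le C_0\le C^-$. Granting this, one of $C-C_0$ and $C+C_0-K$ is effective. The first is impossible because $C$ is not effective, and the second has negative degree on $L$.

The claim follows from \eqref{eq:minus}, except along a curve $e_i$ with $p=Q_i$ and $\Lambda_i=U^*$. There we must show that the coefficient of $C_0$ is $0$ or $1$. Let $z$ be an equation of $e_i$ at its generic point, so that the form on $\cV$ is $z^{-1}$ times the form on $\cV_0$. Along the arc, write $\phi=\phi(Q_i)+z\bar\phi$, and write $\Lambda_i$ as the graph of a symmetric map $M'\colon U^*\to U$.

The section $(M'\psi,\psi)$ of $\cV$ pairs with $\sigma$ to $\pm M'(\psi,\bar\phi)$. Since $\bar\phi$ has nonconstant direction on $e_i$, it is not isotropic for the leading term of $M'$, unless $M'=0$. So we can choose $\psi$ with $M'(\psi,\bar\phi)=0$ and $\psi\wedge\bar\phi$ a unit. On the special fiber this section generates $\cO(3h-e_i)$, so the coefficient is at least $0$. Its pairing with the section $z(\phi^\perp,0)$ of $\sigma^\perp$ is $z$ times a unit on the special fiber. So the coefficient is at most $1$.
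\end{proof}

\begin{proposition}\label{prop:model}
There is a smooth proper algebraic space $Y_L$, isomorphic to $X$ in codimension $1$, with the following properties. It contains $Y'\setminus Z'$ as an open set, and $Y_L\setminus Z$ is an open subset of $M_L^\circ$. It depends only on the chamber of $L\in\Omega_h$.
\end{proposition}

\begin{proof}
A regular point has $H^0(E_y\otimes K)=0$, by the definition of $E_t$ or by \eqref{eq:minus}. So we have a morphism $Y^\circ\to M_L^\circ$ of smooth $n$-folds. It is injective where $u\ne0$, hence birational onto a component and \'etale in codimension $1$. By purity and Zariski's main theorem it is an open immersion. Let $\widetilde Y\subset Y'\times M_L$ be the closure of its graph, with projections $\pi_1,\pi_2$. Put $Z''=\pi_2(\pi_1^{-1}Z')$.

Let $(y,E)\in\widetilde Y$ with $y\in Z'$. By semicontinuity there is a nonzero map $E\to E_y$. It has rank $1$, because $E$ is stable, $E_y$ is not, and their determinants agree. Its image $\cI_W(-C)$ has slope greater than $-\kappa$. So it lies in the maximal destabilizing subsheaf of $E_y$, and $C\cdot h\ge1$. By \eqref{eq:length} and Lemma~\ref{lem:num}(2), $E$ is an extension
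\begin{equation}\label{eq:high}
0\to\cO(C-K)\to E\to\cO(-C)\to0,\qquad C\cdot h\ge1,\quad C\cdot L<\kappa .
\end{equation}
Neither $C$ nor $K-C$ is effective. Hence $Z''\subset M_L^\circ$, and $\dim Z''\le n-2$.

The fibers of $\pi_2$ over the smooth locus $M_L^\circ$ are connected. Each is the disjoint union of three closed sets: its part over $Z$, its part over $Z'$, and at most one point over $Y^\circ$. So only one of these is nonempty. It follows that $M^*=Y^\circ\sqcup Z''$ is the complement of $\pi_2(\pi_1^{-1}Z)$ in $\pi_2(\widetilde Y)$. Thus $M^*$ is open in $M_L^\circ$, and $\pi_2^{-1}(M^*)=\pi_1^{-1}(Y'\setminus Z)$.

Glue $Y'\setminus Z'$ and $M^*$ along $Y^\circ$ to obtain $Y_L$. The two projections give a surjection $\widetilde Y\to Y_L$, which is proper over each of the two open sets. Hence $Y_L$ is proper. The sets $Z$, $Z'$ and $Z''$ have codimension at least $2$, and everything in the construction depends only on the chamber.
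\end{proof}

\section{Positivity of the determinant map}\label{sec:pos}

In this section we prove that $D_L$ is ample on $Y_L$. We fix a rational class $L\in\Omega_h$ lying in a chamber. The work lies in bounding the degree of $D_L$ on curves in $Z$.

\subsection{Families over a curve}
Let $B\to Y'$ be a nonconstant map from a smooth projective curve. After a finite cover it lifts locally to $\cP_L$. Comparing the local lifts with one lift of the generic point, after a further cover, gives a $G$-torsor on $B$.

So $U$ becomes a rank $2$ bundle on $B$, and the symplectic form takes values in a line bundle $\cT$. The bundle $\cV_0$ becomes an extension of $\cO(1)\boxtimes U$ by $\cO(2)\boxtimes(U^*\otimes\cT)$, with a map $\sigma\colon\cO(1)\to\cV_0$ and Lagrangian subbundles $\Lambda_i$. Put
\[
r=\deg U,\qquad\tau=\deg\cT,\qquad l_i=\deg\Lambda_i .
\]
Let $(\omega_i:M_i:\omega_i')$ be the Pl\"ucker coordinates of $\Lambda_i$, normalized so that the graph of $M\colon U\to U^*$ is $(1:M:\det M)$.

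Let $\cE$ be the class of the monad in the Grothendieck group of $S\times B$. For a class of rank $2$ write $\Delta=c_2-\frac14c_1^2$.

\begin{lemma}\label{lem:degree}
For every $L\in\N^1(S)$ we have $D_L\cdot B=xr+d\tau-\sum a_il_i=\Delta(\cE)\cdot L$.
\end{lemma}

\begin{proof}
On $X$, the divisor $E_i$ is the zero locus of $\omega_i\colon\det\Lambda_i\to\det U$. A linear form in $t$ is a rational section of $\cT\otimes(\det U)^{-2}$, with divisor of class $H-\sum E_i$. These identifications of equivariant line bundles extend across codimension $2$. Since $D_L=d(H-\sum E_i)+\sum a_iE_i$, the first equality follows.

We have $c_1(\cE)=-K+\tau[\mathrm{pt}]$. The coefficient of $[\mathrm{pt}]$ in $\operatorname{ch}_2(\cE)$ is
\[
(4\tau-r)h-\sum(2\tau-l_i)e_i-\tau(2h-e).
\]
So its coefficient in $\Delta(\cE)$ is $(r-\frac\tau2)h+\sum(\frac\tau2-l_i)e_i$. This gives the second equality.
\end{proof}

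\subsection{Curves of unstable bundles}

\begin{lemma}\label{lem:caseB}
If $B$ maps into $Z$ and $u\not\equiv0$, then $D_L\cdot B\ge0$.
\end{lemma}

\begin{proof}
The general bundle has a destabilizing subsheaf $\cO(-e_I)$, with $a_I<\kappa$ and $\disc(g,f)\ne0$. Let $\cF$ be the reflexive hull of $\sigma^\perp/\sigma$ on $S\times B$. Extend the subsheaf to a saturated subsheaf $\cO(-e_I)\boxtimes\cN\subset\cF$. Put $\nu=\deg\cN$ and $\eta=2\nu-\tau$.

Since $\sigma$ vanishes in codimension at least $2$, the sheaf $\sigma^\perp/\sigma$ is torsion-free. The class $[\cF]-\cE$ is then a sum of classes of sheaves supported in codimension at least $2$, namely $\cF/(\sigma^\perp/\sigma)$ and the last cohomology sheaf of the monad. So $\Delta(\cE)-\Delta(\cF)$ is effective. Computing $\Delta(\cF)$ from the subsheaf, we find an effective or zero class $W$ on $S$ such that, for all $L'\in\N^1(S)$,
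\begin{equation}\label{eq:W}
D_{L'}\cdot B=L'\cdot W-\big(\kappa(L')-L'\cdot e_I\big)\eta .
\end{equation}
For $L'=h$ this reads $r-\frac\tau2=h\cdot W+\frac32\eta$.

We claim that $\eta\le h\cdot W$. Where $u\ne0$, the form $g$ has coefficients in a line bundle of degree $r-\nu$. The form $f$, taken modulo $g$, has coefficients in one of degree $\tau-r-\nu$. So $g\cdot\disc(g,f)$ is a nonzero linear form whose coefficients are rational sections of a line bundle of degree
\[
3(r-\nu)+2(\tau-r-\nu)=h\cdot W-\eta .
\]
It suffices to show that they are regular at each point $b$ with $u(b)=0$.

Near $b$ we may write $u=(\varepsilon,0)$ with $0\neq\varepsilon\in\cO_{B,b}$. On $\PP^2\times\operatorname{Spec}\cO_{B,b}$ minus the point $(p,b)$, a generator of $\cN$ gives a section of the bundle $\sigma^\perp/\sigma$ formed in $\cV_0$. The omitted point has codimension $3$, so $H^1(\cO(1))$ vanishes on its complement. The section therefore lifts to a section $(\alpha,\beta;\gamma_1,\gamma_2)$ of $\cV_0$. Here $\alpha,\beta$ are linear forms, $\gamma_1,\gamma_2$ are quadratic forms, and
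\[
\varepsilon\gamma_1=\phi_1\alpha+\phi_2\beta .
\]
As $\phi_1,\phi_2$ are independent at $b$, we get $\alpha\equiv c\phi_2\pmod\varepsilon$ with $c\in\cO_{B,b}$. Subtracting $\frac\alpha\varepsilon\sigma$ shows that $g=\varepsilon\beta$ and
\[
\varepsilon f=\gamma_2-\alpha\phi_2/\varepsilon=f_0-c\phi_2^2/\varepsilon,
\]
with $f_0$ regular. Therefore
\[
g\cdot\disc(g,f)=\varepsilon\beta\cdot\disc\big(\beta,\ f_0-c\phi_2^2/\varepsilon\big).
\]
The quadratic form $\disc(\beta,\cdot)$ vanishes on $\phi_2^2$, so this expression is regular. The claim follows.

By \eqref{eq:W} and the claim, $D_L\cdot B\ge\big(L-(\kappa-a_I)h\big)\cdot W$. This is nonnegative because $L-\kappa h$ is ample.
\end{proof}

\subsection{Curves in the locus $u=0$}
Suppose $u\equiv0$ on $B$. Let $C^-=\sum c_ie_i$ be the value at the general point, and put $\kappa'=\kappa-C^-\cdot L>0$.

The map $\phi$ embeds $U\otimes\cT^{-1}$ in $R_1\otimes\cO_B$, so $p\colon B\to\PP^2$ has degree $\delta=2\tau-r$. The cubics $q_M$ take values in a line bundle $\Theta$ of degree $\theta=3\tau-2r$. If $c_i=0$, let $\nu_i$ be the degree of the line subbundle of $U^*\otimes\cT$ cut out generically by $\Lambda_i$. Otherwise let $\nu_i=0$. Let $j_i$ be the number of zeros of the first of $\omega_i,M_i,\omega_i'$ that is not identically zero. Then
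\begin{equation}\label{eq:li}
\delta-l_i=(1-c_i)\theta+j_i-2\nu_i .
\end{equation}
Indeed, for $c_i=1$ we have $l_i=\delta$ and $j_i=0$. For $c_i=0$, the coordinate $M_i$ lies in the square of the line subbundle, so $j_i=r-l_i-\tau+2\nu_i$. For $c_i=-1$ we have $\delta=0$ and $j_i=r-l_i$.

Substituting in Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:C}
D_L\cdot B=2\ell+\kappa'\theta+\sum a_ij_i,\qquad\text{where }\ \ell=x\delta-\sum a_i\nu_i .
\end{equation}
The line subbundles lift $p$ to the blowup of $\PP^2$ at the points $Q_i$ with $c_i=0$. The push-forward of $L-\kappa h$ to that surface is ample, so $\ell\ge\kappa\delta\ge0$.

\begin{lemma}\label{lem:caseC}
If $B$ maps into $Z$ and $u\equiv0$, then $D_L\cdot B\ge0$.
\end{lemma}

\begin{proof}
Call an index $o$ \emph{special} if $p\equiv Q_o$ and $c_o\le0$. There is at most one.

\emph{Step 1: an auxiliary bundle.} The cubics $q_M$ are the transition functions of an extension $V'$ of $\cO$ by $\cO(3)\boxtimes\Theta$ on $\PP^2\times B$. If $p\not\equiv Q_i$, the slope $t_i'$ defines a line subbundle of $V'|_{Q_i}$. If $p\equiv Q_i$, set $t_i'=\infty$ when $c_i=1$ and $t_i'=0$ when $c_i=0$. For $c_i=0$ we have $t_i'M_i=\omega_i'\,\phi(Q_i)^2$. So $t_i'$ has at most $j_i$ poles, counted with multiplicity.

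Suppose no $c_i$ equals $-1$. The slopes then define a bundle $E'\subset V'$ on $S\times B$, with
\[
\Delta(E')\cdot L=\kappa'\theta+\sum_{c_i=0}a_i\cdot\#\{\text{poles of }t_i'\}\ \le\ D_L\cdot B .
\]
If its general fiber is semistable, the left side is nonnegative. To see this, restrict to $\Gamma\times B$, with $\Gamma$ general in a high multiple of $L$, and apply the Mehta--Ramanathan theorem and Bogomolov's inequality \cite[Chapter 7]{HL}.

So we may assume that the general fiber has a saturated destabilizing subsheaf $\cO(-C)$. That fiber is an extension as in \eqref{eq:minus}, whose subbundle does not destabilize. So $C-C^-$ is effective, and Lemma~\ref{lem:num}(1) gives $C=\sum b_ie_i$ with $b_i\ge0$. If instead some $c_o=-1$, the general point of $B$ is a regular point of $Z$, and $E_y$ itself has such a subsheaf.

In both cases the subsheaf is spanned by $(1,q)$, where $q$ is a cubic depending rationally on the point of $B$. Let $A$ be the set of non-special $i$ with $t'_i=q(Q_i)$. Then $b_i=c_i=0$ for $i\in A$, and $b_i=1$ for the other non-special $i$. For a special index, $\mult_{Q_o}q\ge1-b_o-c_o$, and $b_o=0$ if $q$ is singular at $Q_o$. When $c_o=-1$ this is \eqref{eq:bo}. These statements do not depend on the local trivialization, since each $q_M$ is singular at $p$.

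\emph{Step 2: poles of $q$.} Let $J$ be the polar divisor of $q$. At a point $b\in J$, let $q_b\in R_3$ be the leading coefficient, and let $A_b=\{i\in A\mid q_b(Q_i)\ne0\}$. Then $q_b$ is a nonzero section of $-K+C+C^-+e_{A_b}$. Hence
\[
a_{A_b}\ge2\kappa-C\cdot L-C^-\cdot L>\kappa' .
\]
For $i\in A_b$, the slope $t_i'$ has a pole of the same order as $q$. So $\sum_{i\in A}a_ij_i\ge\kappa'\deg J$. With $\tilde\theta=\theta+\deg J$, formula \eqref{eq:C} gives
\begin{equation}\label{eq:C2}
D_L\cdot B\ \ge\ 2\ell+\kappa'\tilde\theta+\sum_{i\notin A}a_ij_i .
\end{equation}
We may therefore assume $\tilde\theta<0$.

\emph{Step 3: $q$ is not singular at $p$.} The gradient of $q$ at $p$ is a nonzero section of $\big(p^*\cO(2)\otimes\Theta(J)\big)^{\oplus3}$. So $\tilde\theta\ge-2\delta$. In particular $\delta>0$, so no index is special and $\kappa'\le\kappa$. Then \eqref{eq:C2} and $\ell\ge\kappa\delta$ give the result.

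\emph{Step 4: $q$ is singular at $p$.} Locally on $B$ we have $q=q_M$, where $M$ has poles bounded by $J$ and is unique modulo $N_\phi$. Translate by $-M$. The general point then has $c_i^+=b_i$ for every non-special $i$. By $(+)$ we have $C^+\cdot L>\kappa>C\cdot L$. So there is a special index $o$, and $c_o^+=1$. Thus $c_i^+=1$ for all $i\notin A$.

For these $i$, the translated coordinate $\omega_i'$ is a nonzero rational section of a line bundle of degree $\delta-l_i$. It has degree at most $1-c_i$ in $M$, so its poles are bounded by $(1-c_i)J$. By \eqref{eq:li},
\[
(1-c_i)\tilde\theta+j_i-2\nu_i\ge0\qquad(i\notin A).
\]
Since $p\equiv Q_o$, we have $\ell=-a_o\nu_o$ and $\nu_i=0$ for $i\ne o$. Summing with weights $a_i$ gives
\[
2\ell+\big((C^+-C^-)\cdot L\big)\tilde\theta+\sum_{i\notin A}a_ij_i\ge0 .
\]
As $\kappa'<(C^+-C^-)\cdot L$ and $\tilde\theta<0$, the right side of \eqref{eq:C2} is nonnegative.
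\end{proof}

\subsection{Projectivity}

\begin{theorem}\label{thm:ample}
If $L\in\Omega_h$ lies in a chamber $\cC$, then $Y_L$ is projective and $\rho(\cC\cap\Omega_h)\subseteq\Amp(Y_L)$.
\end{theorem}

\begin{proof}
We may take $L$ integral. We show that $D_L\cdot B>0$ for every curve $B\subset Y_L$.

A power of the determinant line bundle of $L$ on $M_L$ is globally generated, and its sections separate slope stable bundles \cite[Theorems 8.2.8 and 8.2.11]{HL}. By Grothendieck--Riemann--Roch and Lemma~\ref{lem:degree} applied on $X$, it corresponds to a positive multiple of $D_L$. Its sections extend from $Y_L\setminus Z$ across $Z$. So $D_L\cdot B>0$ if $B\not\subset Z$.

Let $B\subset Z$. Lemmas~\ref{lem:caseB} and~\ref{lem:caseC} apply to all rational classes in the open set $\cC\cap\Omega_h$. So if $D_L\cdot B=0$, then $B$ is numerically trivial, that is, $\tau=2r$ and $l_i=r$ for all $i$. We show that this is impossible.

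Suppose $u\not\equiv0$. Each $\omega_i$ is a section of a line bundle of degree $0$, so it vanishes identically or nowhere. By $(0)$, at least two of them are nonzero. At a zero of $u$ all but one would vanish, so $u$ has no zeros. The set $I=\{i\mid t_i=\infty\}$ is constant on $B$. So $B$ lies in $\PP(\CC^{I^c}/R_1)$ with degree $\tau-2r=0$, which is absurd.

Suppose $u\equiv0$. Then $\theta=\frac43\delta\ge0$, so all terms in \eqref{eq:C} vanish. Hence $C^-$ is constant on $B$, and so is the lift of $p$. Thus $B$ lies in a fiber of the projective bundle $(A^-\setminus NF)/G$, with degree $\theta=0$. This is again absurd.

By \cite[Corollary 1.3]{VP}, a smooth proper algebraic space which is not projective contains a rational curve $B$ with $-[B]$ in its closed cone of curves. A divisor that is positive on all curves rules this out. So $Y_L$ is projective. The open set $\rho(\cC\cap\Omega_h)$ consists of nef classes, hence of ample classes.
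\end{proof}

\section{The Mori chamber decomposition beyond the canonical wall}\label{sec:proof}

We now assemble the results above, and then explain why the constant $2/5$ appears.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $h'\in\cW\cdot h$ defines another blowdown $S\to\PP^2$. The blowup of $\PP^n$ at the new Gale dual points is a small modification of $X$, and this is compatible with $\rho$ \cite[Sections 2 and 5]{ACKM}. So in (1) and (2) it suffices to treat $\Omega_h$.

The cone $\Omega_h$ is open in the half-space $(\kappa\ge0)$ and consists of ample classes. The walls are therefore locally finite on it, and (1) follows from Theorem~\ref{thm:ample}.

The class $\rho^{-1}(H)$ has $\kappa<0$. So for $L\in\Omega_h$ and small $\epsilon>0$, the class $\rho(L)-\epsilon H$ lies in $\rho(\Omega_h)\subset\Eff(X)$. Hence $\rho(L)$ is big. Since $K^2<0$, we also have $L-\epsilon K\in\Omega_h$. By local finiteness there is a model $Y$ on which $\rho(L)-\epsilon K_Y$ is nef and big for all small $\epsilon\ge0$. If $L$ is rational, the basepoint-free theorem \cite[Theorem 3.3]{KM} shows that $\rho(L)$ is semiample on $Y$. This proves (2).

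For (3), the proof of Proposition~\ref{prop:quotient} shows that $Y'$ undergoes the stated flip. We check that the modification of Section~\ref{sec:glue} is the same on both sides. On the wall $a_{I^c}\ge3x$, so $k\ge11$ by \eqref{eq:ten}. Now $(K-2e_I)^2=K^2\le-2$, while $(K-2C)^2\ge K^2-8$ whenever $\chi(C)\ge0$. So only $C=e_I$ and $C=K-e_I$ define this wall.

The regular points of $\PP_+$ are semistable on the wall, and $\PP_-$ has no regular points. So $Z'$ is the same on both sides and meets neither center. A bundle as in \eqref{eq:high} has no subsheaf $\cO(-e_I)$ or $\cO(e_I-K)$: by its degree on $h$ such a subsheaf would lie in $\cO(C-K)$, whose slope on the wall is smaller. So the bundles in $Z''$ are stable on both sides. This proves (3).

For very general points and $k\ge10$, Nagata's conjecture \cite{OAI,Te} says that $bh-e$ is ample for all $b>\sqrt k$. In particular $\frac k3h-e\in K^\perp$ is ample. So the relative interior of $\Nef(S)\cap K^\perp$ consists of ample classes, and these lie in $\Omega_h$. By \cite[Theorem 6.1]{ACKM}, $\rho$ maps $\Nef(S)\cap K^\perp$ onto $\Mov(X)\cap K_X^\perp$. This proves (4).
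\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Put $a=d-m$. The divisor is $D_L$, where $\kappa=3d-ka$ and $L-\kappa h=(2ka-5d)h-ae$. The hypotheses say that $\kappa\ge0$ and $2ka-5d>a\sqrt k$. So $L\in\Omega_h$.
\end{proof}

Let $\Sigma\subset\PP^n$ be the closure of the set of points $\big(f(Q_i)/g(Q_i)\big)_i$ with $f\in R_2$ and $g\in R_1$. Let $T\subset\Sigma$ be the closure of the locus where $f$ is a square. These are a fourfold and a threefold.

\begin{proposition}\label{prop:sharp}
Assume $\Omega_h\ne\emptyset$. Every effective divisor of class $dH-\sum(d-a_i)E_i$ with $5d>2\sum a_i$ contains $\Sigma$. Consequently $5d\le2\sum a_i$ on the nef cone of every model $Y_L$ with $L\in\Omega_h$.
\end{proposition}

\begin{proof}
In Proposition~\ref{prop:quotient}, the center $\PP_+$ for $C=0$ is the strict transform of $T$. It is a $\PP^1$-bundle over $S$. On a fiber we have $\tau=1$, $r=2$ and $l_i=1$, so our divisor has degree $-\kappa=\sum a_i-3d$ there. By the local description of the flip, the normal bundle of $\PP_+$ restricts to a sum of copies of $\cO(-1)$. Hence the divisor has multiplicity at least $\kappa$ along $T$.

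Any $f$ is a sum of two squares modulo $g$, so $\Sigma$ is swept out by secant lines of $T$. A hypersurface of degree $d$ with multiplicity at least $\kappa$ along $T$ contains these lines if $2\kappa>d$, that is, if $5d>2\sum a_i$.

For a general point $t\in\Sigma$, the bundle $E_t$ has the subsheaf $\cO$, with nonzero discriminant. By \eqref{eq:pair}, this point is admissible for every $L\in\Omega_h$ in a chamber, and it lies in $Z$. So $X\dashrightarrow Y_L$ is an isomorphism there. The stable base locus of a class that is ample on $Y_L$ therefore does not contain $\Sigma$.
\end{proof}

\begin{thebibliography}{ACKM}

\bibitem[ACKM]{ACKM} C.~Araujo, A.-M.~Castravet, I.~Kaur and D.~Martinelli, \emph{Blowups, Gale duality, and moduli spaces}, arXiv:2605.27152.

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

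\bibitem[BDPS]{BDPS} M.~C.~Brambilla, O.~Dumitrescu, E.~Postinghel and L.~J.~Santana S\'anchez, \emph{Birational geometry of blowups via Weyl chamber decompositions and actions on curves}, arXiv:2410.18008.

\bibitem[BJK]{BJK} G.~B\'erczi, J.~Jackson and F.~Kirwan, \emph{Variation of non-reductive geometric invariant theory}, arXiv:1712.02576.

\bibitem[CCF]{CCF} C.~Casagrande, G.~Codogni and A.~Fanelli, \emph{The blow-up of $\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev. Mat. Complut. \textbf{32} (2019), 475--529.

\bibitem[CH]{CH} I.~Coskun and J.~Huizenga, \emph{Interpolation and moduli spaces of vector bundles on very general blowups of $\PP^2$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 7.

\bibitem[CT]{CT} A.-M.~Castravet and J.~Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006), 1479--1498.

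\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mu1]{Mu01} S.~Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343.

\bibitem[Mu2]{Mu05} S.~Mukai, \emph{Finite generation of the Nagata invariant rings in the A-D-E cases}, RIMS preprint 1502.

\bibitem[OAI]{OAI} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint, 23 September 2026, github.com/openai/math.

\bibitem[SGA3]{SGA} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem[SX]{SX} I.~Stenger and Z.~Xie, \emph{Cones of divisors on $\PP^3$ blown up at eight very general points}, arXiv:2303.12005.

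\bibitem[Te]{Te} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture}, arXiv:2610.30050.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\bibitem[VP]{VP} D.~Villalobos-Paz, \emph{Moishezon spaces and projectivity criteria}, arXiv:2105.14630.

\end{thebibliography}

\end{document}
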